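\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Cay}{\mathfrak{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
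\newcommand{\cat}{\mathrm{CAT}(-1)}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\eps}{\varepsilon}

\title{Measure equivalence rigidity among two-dimensional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every measure equivalence coupling between two $2$-dimensional Artin groups factors through the space of isomorphisms between their intersection graphs. Horbez and Huang proved this for groups of hyperbolic type.

We then study Artin groups of large type, with no restriction on triangles. If the defining graph is $2$-connected, the group is determined up to isomorphism, among large type Artin groups, by its measure equivalence class. If no separating edge has an odd label, the group is superrigid for measure equivalence if and only if the graph is $2$-connected and star-rigid. In particular, there are superrigid Artin groups with infinite outer automorphism group. Whenever star-rigidity fails, we construct an infinitely generated lattice in the automorphism group of the Cayley complex, which answers a question of Horbez and Huang.
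\end{abstract}

\section{Introduction}

This paper studies the groups that are measure equivalent to a $2$-dimensional Artin group. Horbez and Huang \cite{HH} showed that, in hyperbolic type, an analogue of the curve graph is an invariant of measure equivalence. They deduced rigidity theorems for triangle-free Artin groups of large type with finite outer automorphism group. We extend their main theorem to all $2$-dimensional Artin groups. In large type, we prove rigidity theorems that allow both triangles and infinite outer automorphism groups, and we prove converses.

\subsection{Artin groups}

Let $\Gamma$ be a finite nonempty simple graph in which each edge $st$ has an integer label $m_{st}\ge 2$. The \emph{Artin group} $G_\Gamma$ is generated by the vertices of $\Gamma$, subject to one relation $sts\cdots=tst\cdots$ for each edge, with $m_{st}$ letters on each side. Its \emph{Cayley complex} $\Cay_\Gamma$ is the universal cover of the presentation complex. The group $\Aut(\Cay_\Gamma)$ of cellular automorphisms is locally compact and contains $G_\Gamma$ as a uniform lattice.

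We call $G_\Gamma$ \emph{$2$-dimensional} if the labels $p,q,r$ of every triangle satisfy $\frac1p+\frac1q+\frac1r\le 1$. A triangle is \emph{Euclidean} when equality holds. The group is of \emph{hyperbolic type} if moreover $\Gamma$ has no Euclidean triangle and no $4$-cycle with all labels $2$. It is of \emph{large type} if all labels are at least $3$. We write $\Delta_{333}$ for the triangle with all labels $3$.

The graph $\Gamma$ is \emph{$2$-connected} if it is connected, has at least three vertices, and has no separating vertex. It is \emph{twistless} if in addition it has no \emph{separating edge}, that is, no edge whose two endpoints disconnect it. It is \emph{star-rigid} if no nontrivial label-preserving automorphism fixes a vertex and all its neighbors.

\subsection{Measure equivalence rigidity}

A \emph{measure equivalence coupling} between countable groups $G$ and $H$ is a nonzero standard measure space with commuting free measure-preserving actions of $G$ and $H$, each having a fundamental domain of finite measure. The groups are \emph{measure equivalent} if a coupling exists. We call $G$ \emph{superrigid} if every countable group measure equivalent to $G$ is isomorphic to $G$ up to finite-index subgroups and finite kernels.

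The models for rigidity are Furman's theorem on higher rank lattices \cite{Fur} and Kida's theorem on mapping class groups \cite{Kid}. The latter shows that $G_{\Delta_{333}}$ is superrigid, as this group has finite index in the mapping class group of the five-punctured sphere \cite{CC}.

\paragraph*{Artin groups of large type.}
Our first theorem covers every large type Artin group with at least three generators and finite outer automorphism group, because the defining graph of such a group is twistless.

\begin{theointro}[Section~\ref{sec:rigid} and Theorem~\ref{theo:lattice}]\label{ti:twistless}
Let $G_\Gamma$ be of large type, with $\Gamma$ twistless.
\begin{enumerate}
\item If $\Gamma\ne\Delta_{333}$, every countable group measure equivalent to $G_\Gamma$ maps with finite kernel onto a lattice in $\Aut(\Cay_\Gamma)$.
\item The group $G_\Gamma$ is superrigid if and only if $\Gamma$ is star-rigid.
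\end{enumerate}
\end{theointro}

Part (1) and the ``if'' direction of (2) are \cite[Theorem~3]{HH} when $\Gamma$ is triangle-free. Huang, Osajda and Vaskou \cite{HOV} proved them when $G_\Gamma$ is of hyperbolic type and $\Gamma$ has what they call a twistless hierarchy terminating in twistless stars. Using \cite{BMV}, they also proved them when all labels are at least $6$.

The ``only if'' direction comes from the next theorem. In \cite[Remark~1.1]{HH} it is asked whether all lattices in $\Aut(\Cay_\Gamma)$ can be commensurable to $G_\Gamma$ when $\Aut(\Cay_\Gamma)$ is uncountable. For the groups of \cite[Theorem~3]{HH} uncountability means that $\Gamma$ is not star-rigid, so the answer for them is no. Thomas \cite{Tho} built such lattices for Davis complexes under stronger symmetry assumptions.

\begin{theointro}[Theorem~\ref{theo:lattice}]\label{ti:lattice}
If $\Gamma$ is any labeled graph that is not star-rigid, then $\Aut(\Cay_\Gamma)$ contains a non-uniform lattice that is not finitely generated.
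\end{theointro}

We now allow separating edges. The \emph{chunks} of a $2$-connected graph are its maximal twistless induced subgraphs. They are glued along the separating edges in the pattern of a tree. A \emph{twisted isomorphism} between $2$-connected labeled graphs is a label-preserving bijection $\sigma$ between their edge sets with two properties:
\begin{itemize}
\item it matches chunks with chunks, and is induced on each chunk $\Lambda$ by a graph isomorphism $\sigma_\Lambda$;
\item if $\Lambda$ and $\Lambda'$ share an edge with even label, then $\sigma_\Lambda$ and $\sigma_{\Lambda'}$ agree on its endpoints.
\end{itemize}
The freedom at odd edges corresponds to the diagram twists of \cite{BMMN}. We call $\Gamma$ \emph{strongly star-rigid} if no nontrivial twisted automorphism fixes all the edges at some vertex. If no separating edge has an odd label, this is the same as being star-rigid.

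\begin{theointro}[Theorem~\ref{theo:class}]\label{ti:class}
Let $G_{\Gamma_1}$ and $G_{\Gamma_2}$ be of large type, with $\Gamma_1$ $2$-connected. They are measure equivalent if and only if they are isomorphic. This happens exactly when $\Gamma_2$ is $2$-connected and there is a twisted isomorphism $\Gamma_1\to\Gamma_2$.
\end{theointro}

\begin{theointro}[Theorems~\ref{theo:super} and~\ref{theo:lattice}, Proposition~\ref{prop:cut}]\label{ti:super}
Let $G_\Gamma$ be of large type.
\begin{enumerate}
\item If $\Gamma$ is $2$-connected and strongly star-rigid, then $G_\Gamma$ is superrigid.
\item If $G_\Gamma$ is superrigid, then $\Gamma$ is $2$-connected and star-rigid.
\end{enumerate}
Thus, when no separating edge has an odd label, $G_\Gamma$ is superrigid if and only if $\Gamma$ is $2$-connected and star-rigid.
\end{theointro}

For example, glue two triangles along an edge and give the five edges distinct labels $\ge3$. The Artin group is superrigid, although a Dehn twist makes its outer automorphism group infinite. The classification and superrigidity theorems for large type groups in \cite{HH,HOV} all require a twistless graph.

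\begin{rk}
Theorem~\ref{ti:super} does not decide superrigidity for a $2$-connected graph that is star-rigid but not strongly star-rigid. Such a graph has a separating edge with odd label. We leave this case open.
\end{rk}

\paragraph*{The general statement.}
The rigidity results rest on the following theorem. The \emph{intersection graph} $I_\Gamma$ is defined in Section~\ref{sec:graph}. Its vertices are commensurability classes of certain cyclic subgroups with nonamenable centralizer, and its edges record commutation. In hyperbolic type it is Crisp's fixed set graph \cite{Cri}. In general it is a variant of the graphs of \cite{HO,HOV}.

\begin{theointro}[Theorem~\ref{theo:main}]\label{ti:main}
Let $G_1=G_{\Gamma_1}$ and $G_2=G_{\Gamma_2}$ be $2$-dimensional Artin groups, and let $\Sigma$ be a measure equivalence coupling between them. Then $I_{\Gamma_1}$ and $I_{\Gamma_2}$ are isomorphic, and there is an almost $(G_1\times G_2)$-equivariant Borel map from $\Sigma$ to the space of isomorphisms $I_{\Gamma_1}\to I_{\Gamma_2}$.
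\end{theointro}

For connected graphs of hyperbolic type, this is \cite[Theorem~5]{HH}, the main theorem of that paper.

\paragraph*{Proof ingredients.}
Like \cite{HH}, we follow Kida's strategy and describe the nonamenable groupoids that normalize an amenable subgroupoid. The argument in \cite{HH} needs a $\cat$ metric on the Deligne complex, which no longer exists. We use instead a tree, a complex of hyperbolic triangles, or a complex of nearly ideal hyperbolic tetrahedra, all with parabolic stabilizers. This leaves the three Euclidean triangles, whose groups virtually embed in mapping class groups.

The applications need a description of the isomorphisms of intersection graphs for all $2$-connected graphs of large type. We prove it in Section~\ref{sec:comb}, following Crisp's approach through minimal circuits and chunks \cite{Cri}. When $\Gamma$ has a separating edge, $\Aut(I_\Gamma)$ is large, because one can twist independently along every coset of the edge group. Poincar\'e recurrence shows that, for a group measure equivalent to $G_\Gamma$, these twists form a coboundary and can be undone.

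\subsection{Organization of the paper}

Section~\ref{sec:back} contains background. Sections~\ref{sec:cat} and~\ref{sec:euclid} provide the geometry used in Section~\ref{sec:groupoid} to prove Theorem~\ref{ti:main}. Section~\ref{sec:comb} is combinatorial. The rigidity theorems are proved in Section~\ref{sec:rigid}, and their converses in Section~\ref{sec:flex}.

\section{Background on two-dimensional Artin groups}\label{sec:back}

\emph{We recall the Deligne complex, use it to study parabolic subgroups, and define the intersection graph.}

\medskip
Let $G=G_\Gamma$ be $2$-dimensional, and let $S$ be the vertex set of $\Gamma$. Then $G$ has cohomological dimension at most $2$ \cite{CD}, so it is torsion-free. The \emph{height} is the homomorphism $G\to\bbZ$ sending every generator to $1$.

We identify subsets of $S$ with induced subgraphs. A subset $\Lambda$ generates a copy of $G_\Lambda$, and $G_\Lambda\cap G_{\Lambda'}=G_{\Lambda\cap\Lambda'}$ \cite{vdL}. A \emph{parabolic subgroup} is a conjugate of some $G_\Lambda$, and its \emph{rank} is the least possible $|\Lambda|$. Let $\Lambda^\perp$ be the set of vertices joined to every vertex of $\Lambda$ by an edge labeled $2$. It is empty if $\Lambda$ contains an edge. A \emph{product parabolic} is a conjugate of $G_\Lambda\times G_{\Lambda'}$, where $\Lambda'\subseteq\Lambda^\perp$ and $|\Lambda|,|\Lambda'|\ge2$. Both factors are then nonabelian free groups.

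\subsection{The Deligne complex}

The Deligne complex $\bbD$ is the realization of the poset of left cosets of the trivial group, the groups $G_s$ for $s\in S$, and the groups $G_e$ for $e$ an edge. These are its vertices of \emph{rank} $0$, $1$ and $2$. We use the following facts.

\begin{enumerate}
\item[(D1)] For an edge $e=st$, make $(g,gG_s,gG_e,gG_t)$ a Euclidean quadrilateral with angles $\pi-\frac{\pi}{m_e},\frac\pi2,\frac\pi{m_e},\frac\pi2$, whose sides at $g$ have length $1$. Then $\bbD$ is $\CAT$ \cite{CD}. The link of a rank $0$ vertex is a copy of $\Gamma$. The Deligne complex $\bbD_\Lambda$ of $G_\Lambda$ is a convex subcomplex \cite[Lemma~5.1]{Cha}.
\item[(D2)] All nontrivial powers of $s\in S$ have the same fixed set $T_s$, a tree with vertices of ranks $1$ and $2$ \cite[Lemma~8]{Cri}. Its translates are the \emph{standard trees}. Two of them share at most one point, which has rank $2$. The stabilizer of $T_s$ is $\langle s\rangle\times F$ with $F$ free of finite rank \cite[Lemma~4.5]{MP}. The group $F$ is nonabelian exactly when $T_s$ has at least two vertices of rank $2$.
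\item[(D3)] For $e=st$, the graph of cosets of $G_s$ and $G_t$ in $G_e$ has girth $2m_e$ \cite[Lemma~6]{AS}. Suppose $m_e\ge3$. Then $G_e$ is virtually the product of $\bbZ$ and a nonabelian free group. Its center $\langle z_e\rangle$ is generated by a power of $st$, and a nontrivial central element fixes only one point of $\bbD$. Two distinct conjugates in $G_e$ of generators have no commuting nontrivial powers \cite[Lemmas~7 and~8]{Cri}.
\end{enumerate}

\subsection{Parabolic closures}

Normalizers of parabolic subgroups were described by Godelle \cite{God}. Their intersections are treated in \cite{CMV,Blu}, and for all Artin groups in \cite{OAI}. We give a short proof of what we need.

\begin{lemma}\label{lem:closure}
Let $H\le G_\Lambda$, where $|\Lambda|\ge2$, and suppose that $H$ lies in no parabolic subgroup of rank less than $|\Lambda|$. If $H\le gG_{\Lambda'}g^{-1}$, then $\Lambda\subseteq\Lambda'$ and $g\in G_{\Lambda^\perp}G_{\Lambda'}$.
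\end{lemma}

\begin{proof}
The group $H$ preserves $C=\bbD_\Lambda$ and $C'=g\bbD_{\Lambda'}$. The distance $d$ between them is attained on a nonempty convex set $C_0\subseteq C$, and the shortest segments fill a product $C_0\times[0,d]$ \cite[Lemma~2.10 and Remark~2.13]{Hua}. Call these segments vertical. If $d=0$, then $C$ and $C'$ share a rank $0$ vertex $h$, so $H\le hG_{\Lambda\cap\Lambda'}h^{-1}$. Hence $\Lambda\subseteq\Lambda'$ and $g\in G_{\Lambda'}$.

Suppose $d>0$. The stabilizer of a point other than a rank $2$ vertex is parabolic of rank at most $1$. So $H$ fixes no vertical segment, and $C_0$ is unbounded. The frontier of $C$, which contains $C_0$, lies in the union of the edges $[h,hG_a]$ with $a\in\Lambda$. Let $C_1$ be the tree spanned by the rank $1$ vertices of $C_0$. It is $H$-invariant, and its rank $0$ vertices have valence at least $2$.

Along an edge $[h,hG_a]$ of $C_1$, the vertical segments enter the quadrilateral of an edge $at$ with $t\notin\Lambda$. At $hG_a$ the vertical direction points to $hG_{at}$, so all edges of $C_1$ at $hG_a$ give the same $t$. At $h$ the vertical direction is the point of the edge $at\subseteq\Gamma$ at distance $\pi/2$ from $a$. It also lies on an edge $bt'$, where $b\in\Lambda\setminus\{a\}$ and $t'\notin\Lambda$. So this point is $t=t'$, and $m_{at}=2$.

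Thus $t$ is constant along $C_1$, and the rank $0$ vertices of $C_1$ lie in a single coset of $G_{\Lambda\cap t^\perp}$. This coset is $H$-invariant, so $t\in\Lambda^\perp$ by minimality. The vertical segment from $h$ starts with $[h,hG_t]$. It cannot stop there, since $hG_t\in C'$ would give $h\in C'$. The link of $hG_t$ is complete bipartite with edges of length $\pi/2$, so the segment continues to a vertex $ht^k$. Hence $t^kC=ht^k\bbD_\Lambda$ is at distance at most $d-2$ from $C'$. As $t$ centralizes $H$, we may replace $g$ by $t^{-k}g$ and repeat.
\end{proof}

\begin{cor}\label{cor:parab}
\begin{enumerate}
\item Every subgroup $H$ lies in a smallest parabolic subgroup $\Pc(H)$. Intersections of parabolic subgroups are parabolic, and the rank is strictly increasing with respect to inclusion.
\item If $|\Lambda|\ge2$, then $G_\Lambda$ has rank $|\Lambda|$ and normalizer $G_\Lambda\times G_{\Lambda^\perp}$.
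\item If a noncyclic subgroup lies in a product parabolic, then its normalizer lies in a product parabolic.
\end{enumerate}
\end{cor}

\begin{proof}
Let $P$ be a parabolic subgroup of least rank containing $H$. If its rank is at least $2$, the lemma shows that $P$ lies in every parabolic subgroup containing $H$. The same holds in rank $1$: if $s^k\in gG_\Lambda g^{-1}$ with $k\neq0$, then $T_s$ meets $g\bbD_\Lambda$, so $s\in gG_\Lambda g^{-1}$. The rest of (1) and (2) follows by taking for $H$ a parabolic subgroup or an intersection of such.

For (3), let $H\le G_{\Lambda_1}\times G_{\Lambda_2}$. Then $\Pc(H)$ is conjugate to some $G_\Lambda$ with $\Lambda\subseteq\Lambda_1\cup\Lambda_2$ and $|\Lambda|\ge2$. Either $\Lambda$ contains an edge and $\Pc(H)$ is its own normalizer, or $|\Lambda^\perp|\ge2$. In both cases the normalizer of $\Pc(H)$, which contains that of $H$, lies in a product parabolic.
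\end{proof}

\subsection{The intersection graph}\label{sec:graph}

Let $v$ be a commensurability class of infinite cyclic subgroups of $G$, and let $N_v$ be its stabilizer under conjugation. We call $v$ a \emph{fiber} if $N_v$ is virtually the product of $\bbZ$ and a nonabelian free group of finite rank. Then $v$ has a representative $Z_v$ that is normal in $N_v$, with virtually free quotient: take the center of a small enough normal subgroup of finite index.

\begin{de}[Intersection graph]
The vertices of $I_\Gamma$ are the fibers $v$ such that $N_v$ lies in no product parabolic. Two distinct vertices are adjacent if they have commuting representatives.
\end{de}

Let $\Pc(v)$ be the smallest parabolic subgroup containing a representative of $v$. It is normalized by $N_v$. A fiber has \emph{type T} if it contains a conjugate of some $\langle s\rangle$, and \emph{type D} if it contains a conjugate of some $\langle z_e\rangle$ with $m_e\ge3$. It has \emph{type E} if $\Pc(v)$ is conjugate to the group of a Euclidean triangle; then $N_v\le\Pc(v)$. These names are taken from \cite{HOV}.

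\begin{rk}\label{rk:fiber}
Let $P$ be the group of a Euclidean triangle of $\Gamma$. Suppose that $v$ has a representative in $P$, and that $N_v\cap P$ is virtually the product of $\bbZ$ and a nonabelian free group of finite rank. Then $v$ is a fiber of type T, D or E. This follows from (D2) if $\Pc(v)$ has rank $1$. Otherwise $N_v\le\Pc(v)\le P$ by Corollary~\ref{cor:parab}.
\end{rk}

\section{Actions on spaces of negative curvature}\label{sec:cat}

\emph{Unless $\Gamma$ is a vertex, an edge or a Euclidean triangle, we construct an action of $G_\Gamma$ on a $\cat$ complex with proper parabolic stabilizers, and we study the action on its boundary.}

\medskip
A \emph{$\cat$ complex} will mean a countable piecewise hyperbolic simplicial complex that has finitely many isometry types of simplices and is $\cat$. Simplicial trees are included. Actions are by simplicial isometries.

\subsection{Relative Artin complexes}

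For $R\subseteq S$, let $X(S,R)$ be the following \emph{relative Artin complex} \cite{Hua2}. Its vertices of \emph{type} $s\in R$ are the cosets of $G_{S\setminus s}$, and cosets span a simplex when they have a common element. The link of a vertex of type $s$ is $X(S\setminus s,R\setminus s)$. If $|R|\ge3$, then $G$ is the colimit of the simplex of groups formed by the stabilizers, since each relation involves only two generators. So $X(S,R)$ is simply connected \cite[Chapter~II.12]{BH}.

We will use disc diagrams in the following form. Consider a simply connected $2$-complex with three types of vertices, in which each triangle has one vertex of each type. An embedded cycle that avoids a given type bounds a reduced diagram homeomorphic to a disc. Deleting the vertices of that type, and their edges, divides the disc into \emph{faces}. As the diagram is reduced, boundaries of faces and links of vertices map to paths without backtracking in the corresponding links.

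The next lemma refines a girth estimate of \cite{CMV}.

\begin{lemma}\label{lem:girth}
If $\Gamma$ is complete and $a\ne b$, the graph $X(S,\{a,b\})$ has girth at least $2m_{ab}$.
\end{lemma}

\begin{proof}
We induct on $|S|$, starting from (D3). Choose a third vertex $c$, and put $p=m_{ab}$, $q=m_{bc}$, $r=m_{ac}$. Fill an embedded cycle of length $2k$ in $X(S,\{a,b,c\})$, and delete the vertices of type $c$. Suppose there remain $F$ faces, $E$ interior edges and $V$ interior vertices.

By induction each face has at least $2p$ sides, so $pF\le E+k$. Also by induction, interior vertices of types $a$ and $b$ have valence at least $q$ and $r$ respectively. Each edge has one end of each type, so $V\le(\frac1q+\frac1r)E\le(1-\frac1p)E$. As $V-E+F=1$, we get $F\ge1+E/p$. Hence $k\ge p$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $\Gamma$ is complete, has at least three vertices, and is not a Euclidean triangle. Then some $X(S,R)$ is a $\cat$ complex for a $G$-invariant metric. Two distinct nonadjacent vertices have cyclic common stabilizer.
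\end{lemma}

\begin{proof}
Suppose that $R=\{a,b,c\}$ is a triangle that is not Euclidean. Model the simplices on the hyperbolic triangle with angle $\pi/m_{bc}$ at the vertex of type $a$, and similarly at the others. Lemma~\ref{lem:girth} gives the link condition, so $X(S,R)$ is $\cat$ \cite[Theorem~II.5.4]{BH}.

Otherwise there is a set $R=\{a,b,c,d\}$ all of whose triangles are Euclidean. There is then an ideal hyperbolic tetrahedron with vertices $a,b,c,d$ and dihedral angle $\pi/m_{ab}$ along $cd$, and similarly along the other edges. Adding a small $\eps>0$ to all dihedral angles gives a compact tetrahedron. Indeed the Gram matrix keeps its signature, and its principal $3\times3$ submatrices become positive definite. We use this tetrahedron as a model, and must check that vertex links are $\mathrm{CAT}(1)$.

Consider the link $L=X(S\setminus d,\{a,b,c\})$. It is made of spherical triangles, and satisfies the link condition by Lemma~\ref{lem:girth}. If it is not $\mathrm{CAT}(1)$, it contains an isometrically embedded circle \cite[Theorem~II.5.4]{BH}. Four equally spaced points on the circle satisfy
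\[d(x_1,x_3)^2+d(x_2,x_4)^2=2\sum_{i\bmod 4}d(x_i,x_{i+1})^2.\]
On the other hand, Euclidean triangles with angles $\pi/m_{ab},\pi/m_{bc},\pi/m_{ac}$ make $L$ a $\CAT$ space, again by Lemma~\ref{lem:girth}. In a $\CAT$ space the left side is at most $\sum_i d(x_i,x_{i+1})^2$. After rescaling, the two metrics on $L$ are bi-Lipschitz, with a constant that tends to $1$ as $\eps\to0$. This is a contradiction for small $\eps$.

Finally, let $H$ be a noncyclic subgroup, conjugated so that $\Pc(H)=G_\Lambda$. Then $\Lambda^\perp=\emptyset$. By Lemma~\ref{lem:closure}, every vertex fixed by $H$ is one of the $G_{S\setminus s}$, and these are pairwise adjacent.
\end{proof}

\subsection{Amenability at infinity}

We use Borel amenability as in \cite[Section~4]{HH}. By a criterion of Ozawa \cite[Proposition~2.12]{BGH}, an action of a countable group $L$ on a space $B$ is Borel amenable if the following holds. There are a countable $L$-set $K$ with amenable stabilizers, and Borel maps $\nu_n:B\to\Prob(K)$, such that $\|\nu_n(g\xi)-g\nu_n(\xi)\|_1\to0$ for all $g$ and $\xi$. The next lemma is a variant of \cite[Theorem~4.2]{HH}.

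\begin{lemma}\label{lem:amenable}
Let a countable group act on a $\cat$ complex $X$. Suppose that any two sufficiently distant vertices have amenable common stabilizer. Then the action on $\partial X$ is Borel amenable.
\end{lemma}

\begin{proof}
Barycentric coordinates give an equivariant Lipschitz map $p:X\to\Prob(X^{(0)})$. Let $r_\xi$ be the ray from a basepoint to $\xi$. For a large constant $\ell$, put
\[\nu_n(\xi)=\frac1n\int_0^n p(r_\xi(t))\otimes p(r_\xi(t+\ell))\,dt.\]
This measure is supported on pairs of vertices with amenable stabilizer. After a shift of parameter, the distance between two rays to $\xi$ tends to $0$. So changing the basepoint changes $\nu_n(\xi)$ by $o(1)$, and the criterion applies.
\end{proof}

\begin{prop}\label{prop:space}
Suppose that $\Gamma$ is not a vertex, an edge or a Euclidean triangle. Then $G$ acts on a $\cat$ complex $X$ whose point stabilizers are proper parabolic subgroups. Moreover there is an invariant Borel partition $\partial X=\partial_a\sqcup\partial_p$ such that
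\begin{enumerate}
\item the action on $\partial_a$ is Borel amenable;
\item there is an equivariant Borel map from $\partial_p$ to the set of proper parabolic subgroups of rank at least $2$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Gamma$ is complete, apply Lemmas~\ref{lem:complete} and~\ref{lem:amenable}, with $\partial_p=\emptyset$. Otherwise choose nonadjacent vertices $a,b$. Let $X$ be the Bass--Serre tree of the splitting of $G$ as an amalgam of $G_{S\setminus a}$ and $G_{S\setminus b}$.

Let $(x_i)$ be a ray to $\xi$. By Corollary~\ref{cor:parab}, the pointwise stabilizers of its subrays are parabolic and eventually equal to a group $P_\xi$. Let $\partial_p$ be the set where $P_\xi$ has rank at least $2$. If $\xi\notin\partial_p$, then for each $i$ there is a least $i'>i$ such that $(x_i,x_{i'})$ has cyclic stabilizer. The uniform measures on $\{(x_i,x_{i'}):i\le n\}$ satisfy Ozawa's criterion.
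\end{proof}

\section{The Euclidean triangles}\label{sec:euclid}

\emph{Up to finite index, we realize the three remaining groups as extensions of Veech groups, in the sense of \cite{DDLS}, and describe their curve stabilizers. Squier \cite{Squ} gave a related algebraic description of these groups.}

\medskip
Let $S_n$ be the sphere with $n$ punctures. For $Q\le\PMod(S_n)$, let $\widehat Q$ be its preimage in $\PMod(S_{n+1})$. By the Birman exact sequence, the kernel of $\widehat Q\to Q$ is $\pi_1(S_n)$.

\begin{lemma}\label{lem:veech}
The Artin group of a Euclidean triangle is commensurable to $\widehat Q$, for some $n\in\{4,8\}$ and some nonabelian free group $Q\le\PMod(S_n)$ of finite rank with the following properties. Every noncyclic subgroup of $Q$ contains a pseudo-Anosov element. The group $Q$ has nontrivial reducible elements, and each of them has a power that is a nontrivial multitwist.
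\end{lemma}

\begin{proof}
For labels $(3,3,3)$ and $(2,4,4)$, the group has finite index in $\Mod(S_5)$ \cite{CC}. Take $Q=\PMod(S_4)$.

For $(2,3,6)$, the group is the fundamental group of the regular orbit space of the affine Weyl group of type $\widetilde G_2$ \cite{vdL}. Dividing first by the translations, this space is the quotient of
\[U=\{(x,y,z)\in\bbC^3: xyz=1,\text{ and }x,y,z,1\text{ are distinct}\}\]
by the free action of permutations and inversion. Put $u=\frac{x+1}{x-1}$, and define $v,w$ in the same way. Then $xyz=1$ becomes $uv+vw+wu=-1$, which gives $u^2-1=(u+v)(u+w)$. Inversion changes the sign of $(u,v,w)$. So the quotient of $U$ by inversion is
\[M=\{[u:v:w]\in\mathbb P^2: u^2,v^2,w^2\text{ are distinct, and }uv+vw+wu\ne0\}.\]

Consider the map $\lambda=\frac{u^2-w^2}{v^2-w^2}$ from $M$ to $B=\bbC\setminus\{0,1\}$. The closures of its fibers are the smooth conics through the four points $[\pm1:\pm1:1]$. This classically identifies $B$ with the moduli space of spheres with four ordered points.

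The conic $uv+vw+wu=0$ misses these four points, so $\lambda$ has degree $4$ on it. On this conic $u^2-v^2$ vanishes to order $3$ at $[0:0:1]$, because $u+v=0$ is the tangent line there. By symmetry, $\lambda$ has a point of ramification index $3$ over each of $0,1,\infty$. By the Riemann--Hurwitz formula it has no other ramification. Hence $M\to B$ is a holomorphic family of spheres with eight punctures.

Its classifying map $\mathbb H^2\to\mathrm{Teich}(S_8)$ is a holomorphic section of the forgetful map to $\mathrm{Teich}(S_4)=\mathbb H^2$. Both maps are equivariant, and they are $1$-Lipschitz because the Teichm\"uller metric is the Kobayashi metric \cite{Roy}. So the monodromy is injective and preserves translation lengths, and the translation length is attained for hyperbolic elements of $\pi_1(B)$. By Bers's classification \cite{Ber}, hyperbolic elements have pseudo-Anosov monodromy, and a power of each parabolic element is a multitwist. Let $Q$ be the pure subgroup of the monodromy group. Then $\widehat Q$ has finite index in $\pi_1(M)$.
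\end{proof}

\begin{lemma}\label{lem:ext}
Let $Q$ be as above.
\begin{enumerate}
\item Let $c$ be an essential curve on $S_{n+1}$. Either its stabilizer in $\widehat Q$ is the commensurator of the Dehn twist about $c$ and is isomorphic to $\bbZ\times Q$, or it lies in the preimage of $\langle q\rangle$ for some nontrivial reducible $q\in Q$.
\item Let $q\in Q$ be a nontrivial multitwist. The preimage of $\langle q\rangle$ acts on a tree with abelian edge stabilizers. Each vertex stabilizer is a product $\langle f\rangle\times F$, with $F$ nonabelian free of finite rank, and has finite index in the commensurator of $\langle f\rangle$ in $\widehat Q$. Two distinct edges at this vertex have common stabilizer $\langle f\rangle$.
\item The group $\widehat Q$ does not contain two commuting nonabelian free subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $c$ surrounds the last puncture and one other, its stabilizer is a central extension of the free group $Q$ by the twist about $c$. Otherwise $c$ remains essential in $S_n$. The image of its stabilizer in $Q$ then has no pseudo-Anosov element, so it is cyclic.

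(2) The preimage is the fundamental group of the mapping torus of $q$. Split it along the tori over the twisting curves. A vertex group is $\langle f\rangle\times F$, where $F$ is the group of a complementary subsurface and $f$ maps to $q$. The incident edge groups are the products of $\langle f\rangle$ with boundary subgroups of $F$. The groups $\langle f\rangle$ at adjacent vertices meet trivially, because the twisting is nonzero. So each nontrivial power of $f$ fixes exactly the star of the vertex. Finally, the commensurator of $\langle f\rangle$ maps into that of $\langle q\rangle$ in $Q$, which is cyclic.

(3) Suppose that $F$ and $F'$ are such subgroups. One of them, say $F$, has cyclic image in $Q$. Then $F\cap\pi_1(S_n)$ is nonabelian, so $F'$ meets $\pi_1(S_n)$ trivially. Hence the image of $F'$ contains a pseudo-Anosov element. It fixes the conjugacy class of a nonperipheral element of $F\cap\pi_1(S_n)$, which is impossible.
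\end{proof}

\section{Measured groupoids and the intersection graph}\label{sec:groupoid}

\emph{We describe the nonamenable groupoids that normalize an amenable subgroupoid, and we prove Theorem~\ref{ti:main}.}

\subsection{Background on measured groupoids}

We use the terminology of \cite[Section~5]{HH}. All groupoids preserve a finite measure, and all cocycles have trivial kernel. A cocycle $\rho$ is \emph{action-type} if $\rho^{-1}(L)$ is of infinite type for every infinite subgroup $L$. The words \emph{after restriction} mean that the base is replaced by a suitable subset of positive measure.

A \emph{normal pair} $(\calh,\cala)$ consists of an everywhere nonamenable groupoid $\calh$ and an amenable subgroupoid $\cala$ of infinite type that is normalized by $\calh$. Restrictions of normal pairs are normal pairs. Let $\rho:\calh\to L$ be a cocycle. We use the following known facts.

\begin{enumerate}
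\item[(M1)] If $L_0$ is normal of finite index in $L$, then $(\rho^{-1}(L_0),\cala\cap\rho^{-1}(L_0))$ is a normal pair, and its second term is normalized by $\calh$.
\item[(M2)] Let $L$ act on a $\cat$ complex $X$. After restriction, either $\rho(\cala)$ fixes a point of $X$, or there is an $\calh$-equivariant Borel map from the base to the set of one- or two-point subsets of $\partial X$. Almost every such subset misses a given invariant Borel set on which $L$ acts Borel amenably. This is Adams's argument \cite{Ada}. See the proof of \cite[Proposition~6.11]{HH}; the geometric input is \cite[Propositions~3.3 and~3.5]{HH}.
\item[(M3)] Suppose that $L$ lies in the level $3$ subgroup of $\Mod(S_n)$, where $n\ge5$. After restriction, $\rho(\calh)$ fixes an essential curve \cite[Section~3]{Kid}.
\end{enumerate}

We also need a direct consequence of normality. Let $\calh$ normalize a subgroupoid $\calb$, and let $\rho(\calb)\subseteq K$. After discarding a null set, every value $g$ of $\rho$ is taken on a bisection of positive measure that normalizes $\calb$. Restricting to the range of this bisection gives
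\begin{equation}\label{eq:normal}
\rho(\calb)\subseteq K\cap gKg^{-1}.
\end{equation}
For cocycles to $G$ this has two consequences.
\begin{enumerate}
\item[(N1)] If $\rho(\calb)$ lies in a parabolic subgroup $P$, then after restriction it lies in a parabolic subgroup $P'\le P$ that is normalized by $\rho(\calh)$. Indeed, take $P'$ of least rank over all restrictions. This is the parabolic support used in \cite{HH2}.
\item[(N2)] If $\calb$ is of infinite type and $\rho(\calb)$ lies in a cyclic group of class $v$, then $\rho(\calh)\subseteq N_v$ almost everywhere.
\end{enumerate}

The following is a form of \cite[Lemma~3.20]{Kid}.

\begin{lemma}\label{lem:pingpong}
Let $\rho$ be a cocycle from $\calb$ to the free group $F=\langle f_1,f_2\rangle$. If both $\rho^{-1}\langle f_i\rangle$ are of infinite type, then $\calb$ is nonamenable.
\end{lemma}

\begin{proof}
Otherwise there is an equivariant map $y\mapsto\mu_y\in\Prob(\partial F)$. Let $D$ be a Borel fundamental domain for $\langle f_i\rangle$ on the complement of its two fixed points. For almost every $y$, the sum of $\mu_{r(h)}(D)$ over the arrows $h\in\rho^{-1}\langle f_i\rangle$ with source $y$ is at most $1$. Integrate, and use invariance of the measure and infinite type. We get $\mu_y(D)=0$ almost everywhere, and likewise for the translates of $D$. So $\mu_y$ is supported on the fixed points of both $f_1$ and $f_2$, which is absurd.
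\end{proof}

\subsection{Normal pairs in Artin groups}

\begin{lemma}\label{lem:infiber}
Let $(\calh,\cala)$ be a normal pair with a cocycle $\rho$ to $N_v$, where $v$ is a fiber. After restriction, $\rho(\cala)$ lies in a representative of $v$.
\end{lemma}

\begin{proof}
The group $N_v/Z_v$ acts on a tree with finite stabilizers. The stabilizers in $N_v$ are torsion-free and virtually $Z_v$, so they represent $v$. Apply Lemma~\ref{lem:amenable} and (M2).
\end{proof}

\begin{prop}\label{prop:pair}
Let $(\calh,\cala)$ be a normal pair with a cocycle $\rho$ to a $2$-dimensional Artin group. After restriction, $\rho(\calh)$ lies in a product parabolic, or in $N_v$ for a fiber $v$ of type T, D or E.
\end{prop}

\begin{proof}
Choose a restriction and a parabolic subgroup containing $\rho(\calh)$, of least possible rank. After conjugation it is $G_\Lambda$. It is nonamenable. If $\Lambda$ is an edge, we are done by (D3).

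\smallskip\noindent\emph{Case 1: $\Lambda$ is a Euclidean triangle.} We look for a fiber $v$. We may pass to finite-index subgroups as in (M1). Indeed, if the smaller pair maps into $N_v$, then so does a restriction of $\calh$, by Lemma~\ref{lem:infiber} and (N2). So we may assume that $\rho$ takes values in $\widehat Q$, and by (M3) that $\rho(\calh)$ fixes a curve. In the first case of Lemma~\ref{lem:ext}(1) we conclude by Remark~\ref{rk:fiber}.

In the second case, we may assume that $\rho(\calh)$ acts on the tree of Lemma~\ref{lem:ext}(2). By Lemma~\ref{lem:amenable} and (M2), $\rho(\cala)$ fixes a vertex after restriction. If $\rho(\calh)$ also fixes it, we are done. Otherwise, by \eqref{eq:normal}, $\rho(\cala)$ fixes an edge after restriction. As $\calh$ is everywhere nonamenable, $\rho(\calh)$ moves this edge. By \eqref{eq:normal} again, after restriction $\rho(\cala)$ fixes two edges, hence two adjacent edges. So it lies in some $\langle f\rangle$, and we conclude by (N2) and Remark~\ref{rk:fiber}.

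\smallskip\noindent\emph{Case 2: $\Lambda$ is not a Euclidean triangle.} Apply Proposition~\ref{prop:space} to $G_\Lambda$. We claim that, after restriction, $\rho(\calh)$ normalizes a parabolic subgroup $P$ with $1\ne P\subsetneq G_\Lambda$.

If $\rho(\cala)$ fixes a point, this follows from (N1). Otherwise (M2) gives an equivariant map to one- or two-point subsets of $\partial_p$. After restriction, $\rho(\calh)$ then preserves a set $\{P_1,P_2\}$ of proper parabolic subgroups of rank at least $2$, possibly equal. The intersection $R$ of their normalizers in $G_\Lambda$ is parabolic. It is normalized by $\rho(\calh)$, and it contains a subgroup of index at most $2$ in $\langle\rho(\calh)\rangle$. Take $P=R$ if $R\ne G_\Lambda$, and $P=P_1$ otherwise. This proves the claim.

If $P$ has rank $1$, it represents a fiber of type T. Otherwise its normalizer is conjugate to some $G_{\Lambda'}\times G_{\Lambda'^\perp}$, and $\Lambda'^\perp\neq\emptyset$ by minimality of $\Lambda$. This group centralizes a generator if $|\Lambda'^\perp|=1$, and it is a product parabolic if $|\Lambda'^\perp|\ge2$.
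\end{proof}

A group is a groupoid over a point, so the proposition also has algebraic consequences.

\begin{lemma}\label{lem:group}
\begin{enumerate}
\item Every vertex of $I_\Gamma$ has type T, D or E.
\item If $v\ne w$ are fibers and $N_v\cap N_w$ is nonamenable, then it lies in a product parabolic.
\item Let $v$ be a vertex of $I_\Gamma$. Let $K$ be a product parabolic, or $N_w$ for a fiber $w\ne v$. Then some nontrivial element of $N_v$ has no nontrivial power in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Proposition~\ref{prop:pair} and Lemma~\ref{lem:infiber} to $(N_v,Z_v)$.

(2) Some nonabelian free group $F\le N_v\cap N_w$ centralizes the noncyclic group $L=\langle Z_v,Z_w\rangle$. Since $L\times F$ has cohomological dimension at most $2$, the group $L$ is free. Take $x\ne1$ in $[L,L]$, and apply the proposition to $(\langle x\rangle\times F,\langle x\rangle)$.

Suppose that we obtain a fiber. It is the class of $\langle x\rangle$, and it has type E because $x$ has height $0$. So $F$ lies in a conjugate $P$ of the group of a Euclidean triangle. Now $L$ normalizes $\Pc(F)$, which is its own normalizer, so $L\le P$. This contradicts Lemma~\ref{lem:ext}(3). Hence $F$ lies in a product parabolic. By Corollary~\ref{cor:parab}(3) so does $L$, and so does $N_v\cap N_w$, which normalizes $L$.

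(3) Suppose not. If $K=N_w$, then $N_v\cap N_w$ contains a nonabelian free group. So by (2) we may assume that $K$ is a product parabolic. There is a smallest parabolic subgroup containing a positive power of each element of $N_v$. It is noncyclic, lies in $K$, and is normalized by $N_v$. By Corollary~\ref{cor:parab}(3), $N_v$ lies in a product parabolic, a contradiction.
\end{proof}

In hyperbolic type there are no product parabolics and no vertices of type E. So $I_\Gamma$ is then the fixed set graph, by its description in \cite[Section~7]{HH}.

\subsection{A universal factor}

\begin{theo}\label{theo:main}
Let $\Sigma$ be a measure equivalence coupling between $2$-dimensional Artin groups $G_1=G_{\Gamma_1}$ and $G_2=G_{\Gamma_2}$. There is an almost equivariant Borel map from $\Sigma$ to the space of isomorphisms $\varphi:I_{\Gamma_1}\to I_{\Gamma_2}$, where $(g_1,g_2)$ acts by $\varphi\mapsto g_2\varphi g_1^{-1}$.
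\end{theo}

\begin{proof}
The coupling gives a measure-preserving groupoid $\calg$ over a finite measure space $Y$, with action-type cocycles $\rho_i:\calg\to G_i$. It is enough to construct a Borel family of isomorphisms $(\theta_y)_{y\in Y}$ that is equivariant for $(\rho_1,\rho_2)$; see the proof of \cite[Proposition~5.11]{HH}.

For a vertex $v$ of $I_{\Gamma_i}$, put $\calg_v=\rho_i^{-1}(N_v)$. By Lemma~\ref{lem:pingpong}, $(\calg_v,\rho_i^{-1}(Z_v))$ is a normal pair. As $\rho_i$ is action-type, Lemma~\ref{lem:group}(3) gives:
\begin{enumerate}
\item[$(*)$] no restriction of $\calg_v$ is sent by $\rho_i$ into a product parabolic, or into $N_w$ for a fiber $w\ne v$.
\end{enumerate}
The steps below apply over every subset of $Y$ of positive measure, and with the indices exchanged.

\smallskip\noindent\emph{Step 1: products.} Let $F\times F'$ be a product parabolic of $G_2$. We show that, after restriction, $\rho_1$ sends $\rho_2^{-1}(F\times F')$ into a product parabolic. By (N1) and Corollary~\ref{cor:parab}(3), it is enough to prove this for the normal subgroupoid $\calb=\rho_2^{-1}(F')$, which is everywhere nonamenable.

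Let $f_1,f_2\in F$ generate a free group of rank $2$, and put $\cala_j=\rho_2^{-1}\langle f_j\rangle$. Apply Proposition~\ref{prop:pair}, for $\rho_1$, to the two pairs $(\rho_2^{-1}(\langle f_j\rangle\times F'),\cala_j)$. If either gives a product parabolic, we are done. Otherwise they give fibers $v_1,v_2$, and $\rho_1(\calb)\subseteq N_{v_1}\cap N_{v_2}$. If $v_1\ne v_2$, we conclude by Lemma~\ref{lem:group}(2).

If $v_1=v_2$, then after restriction the sets $\rho_1(\cala_j)$ lie in commensurable cyclic groups $Z_j$. The amenable groupoid $\rho_1^{-1}(Z_1\cap Z_2)$ then meets both $\cala_j$ in subgroupoids of infinite type. This contradicts Lemma~\ref{lem:pingpong}.

\smallskip\noindent\emph{Step 2: vertices.} Let $v$ be a vertex of $I_{\Gamma_1}$. By Step 1 and $(*)$, no restriction of $\calg_v$ is sent by $\rho_2$ into a product parabolic. So by Proposition~\ref{prop:pair}, after restriction $\calg_v\subseteq\calg_{v'}$ for a vertex $v'$ of $I_{\Gamma_2}$. By symmetry, after a further restriction $\calg_{v'}\subseteq\calg_{v''}$ for a vertex $v''$ of $I_{\Gamma_1}$. By $(*)$ we have $v''=v$.

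Thus, up to a null set, $Y$ is a countable union of sets over which $\calg_v=\calg_{v'}$ for some $v'$. Put $\theta_y(v)=v'$ on such a set. By $(*)$ this is well defined almost everywhere. The symmetric construction gives an inverse, so $\theta_y$ is a bijection for almost every $y$.

\smallskip\noindent\emph{Step 3: edges.} Let $v,w$ be adjacent. Restrict to any set of positive measure over which $\calg_v=\calg_{v'}$ and $\calg_w=\calg_{w'}$. The group $Z=Z_v\cap N_w$ is infinite and normal in $N_v$. By Lemma~\ref{lem:infiber}, after restriction $\rho_2$ sends $\rho_1^{-1}(Z)$ into a representative of $v'$. It also sends it into $N_{w'}$. So some representative of $v'$ normalizes $Z_{w'}$, and its subgroup of index $2$ centralizes $Z_{w'}$. Hence $v'$ and $w'$ are adjacent. By symmetry, almost every $\theta_y$ is an isomorphism.

Finally, a bisection on which $(\rho_1,\rho_2)$ is constant, equal to $(g_1,g_2)$, conjugates $\calg_v$ to $\calg_{g_1v}$ and $\calg_{v'}$ to $\calg_{g_2v'}$. This gives equivariance.
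\end{proof}

\section{Combinatorial rigidity in large type}\label{sec:comb}

\emph{In this section all defining graphs are connected and of large type. We describe the isomorphisms between intersection graphs when one defining graph is $2$-connected. Special cases appear in \cite{Cri,HOV,BMV}, and the twistless case was conjectured in \cite{HOV}.}

\medskip
Let $\Theta_\Gamma$ be the bipartite incidence graph of the standard trees and the rank $2$ vertices of $\bbD$. Commuting elliptic elements have a common fixed point. So by (D2) and (D3), the vertices of types T and D span in $I_\Gamma$ a copy of $\Theta_\Gamma$, with the standard trees of valence one removed. For the same reason, all neighbors of a vertex of type D have type T.

\subsection{Vertices of type E}

The next lemma is due to Huang, Osajda and Vaskou \cite{HOV}. We give a proof for our definition of $I_\Gamma$.

\begin{lemma}\label{lem:exotic}
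Let $\varphi:I_{\Gamma_1}\to I_{\Gamma_2}$ be an isomorphism. If one of the $\Gamma_i$ is $\Delta_{333}$, so is the other. If neither is, then $\varphi$ matches the vertices of type E.
\end{lemma}

\begin{proof}
Let $P\le G_\Gamma$ be a conjugate of the group of a triangle $\Delta_{333}$, and let $I_P$ be spanned by the vertices with a representative in $P$. By \cite{CC}, $P$ is normal of index $3$ in the subgroup of $\Mod(S_5)$ fixing two punctures $p,q$. Its generators are half-twists on the other punctures, and the quotient is generated by a rotation permuting these generators. By Remark~\ref{rk:fiber} and Lemma~\ref{lem:group}(1), the vertices of $I_P$ are the classes of Dehn twists. So $I_P$ is the curve graph of $S_5$. The curves of type E are those separating $p$ from $q$, and each is adjacent to another of the same type.

Every pentagon of $I_\Gamma$ lies in some $I_P$. Indeed, as it has odd length, it has two adjacent vertices of type E. They have the same parabolic closure $P$, and all their neighbors lie in $I_P$. A representative of the fifth vertex centralizes a noncyclic subgroup of $P$, so it lies in $P$ by Corollary~\ref{cor:parab}.

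Join two neighbors $x,y$ of a vertex $v$ if the path $xvy$ lies in a pentagon. Call $v$ a \emph{Farey vertex} if the resulting graph on its neighbors is the Farey graph. In the curve graph of $S_5$, the curves $x,y$ are joined exactly when they intersect twice, so all vertices are Farey. It follows that vertices of type E are Farey.

Suppose $\Gamma\ne\Delta_{333}$, and let $v$ be a Farey vertex of type T. It lies in some $I_P$. The Farey graph contains no proper copy of itself, so all neighbors of $v$ lie in $I_P$. But some vertex of the triangle lies on an edge that leaves the triangle, and the three generators are conjugate in $P$. So $v$ has a neighbor of type D outside $I_P$, a contradiction.

Hence, for $\Gamma\neq\Delta_{333}$, no vertex of type T is Farey, and the vertices of type E are exactly the Farey vertices that have a Farey neighbor. Both assertions follow.
\end{proof}

\subsection{Irreducible cycles}

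For $g\in G$, the \emph{chamber} $K_g\subseteq\Theta_\Gamma$ is spanned by the vertices $gT_s$ and $gG_e$. It is a copy of the barycentric subdivision of $\Gamma$. In this section cycles are embedded, and homology has coefficients in $\bbZ/2$.

The contractible complex $\bbD$ is obtained from the union of the standard trees by coning off one copy of $\Gamma$ for each $g$. Replacing each standard tree by the cone on its rank $2$ vertices gives a homotopy equivalence from this union to $\Theta_\Gamma$. Therefore
\begin{equation}\label{eq:sum}
H_1(\Theta_\Gamma)=\bigoplus_{g\in G}H_1(K_g).
\end{equation}
A cycle of $\Theta_\Gamma$ is \emph{irreducible} if it is not a sum of shorter cycles in homology. Irreducible cycles generate $H_1(\Theta_\Gamma)$.

The last part of the proof of Proposition~\ref{prop:cycle} is a counting version of Vaskou's argument with arrows \cite{Vas}. It uses a computation in the braid group.

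\begin{lemma}\label{lem:braid}
Suppose that $m_{ab}=3$ and $a^{p_1}b^{p_2}a^{p_3}b^{p_4}a^{p_5}b^{p_6}=1$, with all $p_i\ne0$. Then $p_ip_{i+1}=p_{i+3}p_{i+4}$ for all $i\bmod 6$, and the cyclic sequence $(p_i)$ has at most two sign changes.
\end{lemma}

\begin{proof}
Send $a$ to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $b$ to $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. The first rows of $a^{p_1}b^{p_2}a^{p_3}=b^{-p_6}a^{-p_5}b^{-p_4}$ give $p_1p_2=p_4p_5$ and $p_5=p_1p_2p_3-p_1-p_3$. By symmetry the cyclic shifts of these equations also hold. If there are more than two sign changes, then two are consecutive, say $p_1p_2<0$ and $p_2p_3<0$. Then $|p_5|>|p_1p_2|=|p_4p_5|$, which is impossible.
\end{proof}

\begin{prop}\label{prop:cycle}
Every irreducible cycle lies in a unique chamber. The irreducible cycles in $K_g$ generate $H_1(K_g)$.
\end{prop}

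\begin{proof}
By \eqref{eq:sum}, we only need to show that an irreducible cycle $\gamma$ lies in some chamber. Let $2N$ be its length. It determines a loop in $\bbD$ made of $N$ segments of standard trees, which meet at $N$ rank $2$ vertices called \emph{corners}. This loop is embedded. Indeed, consecutive trees meet only at their corner. A point common to two other trees would give a shortcut of length $2$, and would express $\gamma$ as a sum of shorter cycles.

Fill the loop by a reduced disc diagram, and delete the rank $0$ vertices. Each face $P$ maps to a closed path without backtracking in a chamber, which crosses $n(P)\ge3$ edges of $\Gamma$. The sum of these paths is $\gamma$. So for some face $P_0$, the path is not a sum of cycles shorter than $\gamma$. In particular $n(P_0)\ge N$.

Give each face the angle $\pi/3$ at rank $2$ vertices, and $\pi$ at rank $1$ vertices. Let $d$ denote the number of angles at a vertex. In units of $\pi/3$, the curvatures are as follows.
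\begin{itemize}
\item A face has curvature $6-2n(P)\le0$.
\item A rank $1$ vertex has curvature $6-3d\le0$ if it is interior, and $3-3d\le0$ otherwise.
\item An interior rank $2$ vertex with label $m$ has curvature $6-d$, where $d\ge2m\ge6$.
\item A rank $2$ boundary vertex that is not a corner has curvature $3-d$. Here $d\ge m\ge3$, because standard trees are convex.
\item A corner has curvature $3-d\le2$.
\end{itemize}
The total is $6$ by the Gauss--Bonnet formula. Hence $n(P_0)=N$, every corner has $d=1$, and all remaining curvatures vanish. In particular $P_0$ maps to an embedded induced cycle of $\Gamma$, and every other face has $n=3$. All rank $1$ vertices have valence $2$, and we erase them. Each side of a face now has a type $s\in S$, and the faces along an interior side lie in chambers $K_g$ and $K_{gs^k}$ with $k\ne0$.

We show that $P_0$ is the only face. Suppose not. A face adjacent to $P_0$ is a triangle of $\Gamma$ containing two consecutive edges of the induced cycle. So $N=3$, and the disc is triangulated. Interior vertices have $d=6$ and $m=3$. Boundary vertices other than the three corners have $d=m=3$.

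Give a face in $K_g$ the height of $g$. An angle between two interior sides of a face is \emph{extremal} if the faces across these sides are both higher or both lower. A triangle with three interior sides has an extremal angle. By Lemma~\ref{lem:braid}, an interior vertex carries at most two extremal angles.

A boundary vertex carries none. This is clear for corners. At another boundary vertex, the three faces lie in chambers $g$, $gb^p$, $gb^pa^q$, and the two boundary sides lie in the same standard tree. So $a=b^pa^qba^{-q}b^{-p}$. This is a relation with exponents $(-p,1,p,q,-1,-q)$, and Lemma~\ref{lem:braid} gives $p=q$. The heights are therefore monotone.

Suppose there are $V$ interior vertices and $B$ boundary sides. Then there are $2V+B-2$ faces, and $B-3$ of them have a boundary side. So there are at least $2V+1$ extremal angles, and also at most $2V$. This is a contradiction.
\end{proof}

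\subsection{Isomorphisms of intersection graphs}

Let $\Gamma$ be $2$-connected. Cutting repeatedly along separating edges produces its chunks. So the incidence graph of chunks and edges is a tree, which we call the \emph{chunk tree}, and $G_\Gamma$ is the fundamental group of the corresponding tree of groups. Every induced cycle lies in a chunk, and $H_1(\Gamma)$ is the direct sum of the homology groups of the chunks.

A \emph{piece} is the subgraph $K_{g,\Lambda}\subseteq K_g$ given by a chunk $\Lambda$. It determines $g$ and $\Lambda$, by \eqref{eq:sum}. Irreducible cycles are induced, so those contained in a piece generate its homology.

We will use the following observation.
\begin{enumerate}
\item[$(\dagger)$] If a family of cycles generates the homology of a $2$-connected graph, then any two edges are linked by a chain of cycles of the family in which consecutive cycles share an edge.
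\end{enumerate}
Indeed, the intersection of any cycle with a class of linked edges is a homological cycle. So it is empty or the whole cycle. But any two edges lie on a common cycle.

For the rest of the section, $\Gamma_1\ne\Delta_{333}$ is $2$-connected, and $\varphi:I_{\Gamma_1}\to I_{\Gamma_2}$ is an isomorphism. By Lemma~\ref{lem:exotic}, $\varphi$ matches the irreducible cycles of $\Theta_{\Gamma_1}$ with those of $\Theta_{\Gamma_2}$.

\begin{lemma}\label{lem:types}
The map $\varphi$ preserves types, and $\Gamma_2$ is $2$-connected.
\end{lemma}

\begin{proof}
For a vertex $v$ of type T or D, let $L(v)$ be the graph on its neighbors in which $x,y$ are joined if the path $xvy$ lies in an irreducible cycle. Suppose that $v$ is a standard tree. By Proposition~\ref{prop:cycle}, joined vertices are adjacent to a common rank $1$ vertex of this tree. Rank $1$ vertices have finite valence in the tree, so every $2$-connected subgraph of $L(v)$ is finite.

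Now let $v=G_e$, where $e=ab$ is an edge of $\Gamma_1$. Identify its neighbors with the conjugates of $a$ and $b$ in $G_e$. As $e$ lies on an irreducible cycle, every $G_e$-conjugate of $\{a,b\}$ is an edge of $L(v)$. Define $x_1=a$ and $x_ix_{i+1}=ab$. The $x_i$ form a cycle of length $m_e$ in $L(v)$; they are distinct because they give distinct reflections in the dihedral group. This cycle contains the edges $\{a,b\}$ and $\{a,aba^{-1}\}$. So its conjugates by the powers of $a$ form a $2$-connected subgraph, which is infinite by (D3).

Hence $\varphi$ sends type D to type D, and by adjacency it sends type T to type T. By $(\dagger)$, any two vertices of type D in $I_{\Gamma_1}$ are linked by a chain of irreducible cycles in which consecutive cycles share a vertex of type D. The same is then true in $I_{\Gamma_2}$. So any two edges of the connected graph $\Gamma_2$ are linked by a chain of cycles, and $\Gamma_2$ is $2$-connected.
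\end{proof}

\begin{lemma}\label{lem:pieces}
The map $\varphi$ sends pieces onto pieces.
\end{lemma}

\begin{proof}
Identify a piece with a subdivided chunk $\Lambda$. Each irreducible cycle $C\subseteq\Lambda$ is sent into a unique chamber $K(C)$. We first show that $K(C)$ does not depend on $C$. Otherwise, by $(\dagger)$, there are cycles $C_0,C_1$ with a common edge $e=ab$ and $K(C_0)\ne K(C_1)$.

The rank $2$ vertex $x=\varphi(e)$ lies in the standard trees $\varphi(a)$ and $\varphi(b)$. A chamber containing $x,\varphi(a),\varphi(b)$ determines a rank $1$ vertex adjacent to $x$ in each of the two trees. Either of these vertices determines the chamber. Indeed, two chambers with the same vertex are $K_h$ and $K_{hs^k}$, where $x=hG_{st}$. Then $s^k$ preserves $T_t$, so $k=0$ by (D3). Let $y_a,y_b$ be the two vertices determined by $K(C_0)$.

Define a $1$-cochain $\alpha$ on the graph $\Lambda$ as follows. For an edge $f\ne e$ at $a$, put $\alpha(f)=1$ if the segment from $x$ to $\varphi(f)$ in the tree $\varphi(a)$ passes through $y_a$. Do the same at $b$, and put $\alpha=0$ on all other edges.

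Then $\alpha$ vanishes on every irreducible cycle $C$. To see this, first suppose that $C$ passes through $a$ but not through $e$. The images of its two edges at $a$ are adjacent to a common rank $1$ vertex, so they lie in the same component of $\varphi(a)\setminus\{x\}$. Their contributions cancel, and the same holds at $b$. If $C$ contains $e$, its other edges at $a$ and $b$ both have value $1$ when $K(C)=K(C_0)$, and both have value $0$ otherwise.

So $\alpha$ is the coboundary of a function $\beta$ with $\beta(a)=\beta(b)=0$. This function is constant on the components of $\Lambda\setminus\{a,b\}$. It equals $1$ at the other neighbor of $a$ in $C_0$, and $0$ at the other neighbor of $a$ in $C_1$. Hence $e$ separates $\Lambda$, a contradiction.

Thus $\varphi$ sends the piece onto a copy of $\Lambda$ in one chamber. This copy is an induced subgraph of $\Gamma_2$, because by Lemma~\ref{lem:closure} two trees $T_s\neq T_t$ meet only if $s$ and $t$ are adjacent. So it is twistless and lies in a piece. Applying the same argument to $\varphi^{-1}$ gives equality.
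\end{proof}

\begin{prop}\label{prop:local}
There are a sign $\eps$ and twisted isomorphisms $\sigma_g:\Gamma_1\to\Gamma_2$, for $g\in G_{\Gamma_1}$, with the following properties for each chunk $\Lambda$.
\begin{enumerate}
\item There is a unique $\varphi_\Lambda(g)\in G_{\Gamma_2}$ such that $\varphi$ sends $K_{g,\Lambda}$ into $K_{\varphi_\Lambda(g)}$. It does so by the graph isomorphism $\sigma_{g,\Lambda}$.
\item For $s\in\Lambda$, we have $\varphi_\Lambda(gs)=\varphi_\Lambda(g)\,\sigma_{g,\Lambda}(s)^\eps$. The maps $\sigma_g$ and $\sigma_{gs}$ agree on all edges at $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:pieces} defines $\varphi_\Lambda(g)$ and $\sigma_{g,\Lambda}$. On edges, the maps $\sigma_{g,\Lambda}$ are restrictions of one map $\sigma_g$, for which $\varphi(gG_e)$ is a coset of $G_{\sigma_g(e)}$. For an edge $e$ at $s$ we have $gsG_e=gG_e$, so $\sigma_{gs}(e)=\sigma_g(e)$.

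Let $e,f$ be two edges of $\Lambda$ at $s$. The pieces containing both $gG_e$ and $gG_f$ are the $K_{gs^k,\Lambda}$, for $k\in\bbZ$. So $\varphi$ sends such a family onto another one, and so does $\varphi^{-1}$. It follows that, for $e=ab$ and $e'=\sigma_g(e)$, the map $w\mapsto\varphi_\Lambda(g)^{-1}\varphi_\Lambda(gw)$ is a bijection $G_e\to G_{e'}$ that induces an isomorphism between the coset graphs of (D3). Comparing girths gives $m_e=m_{e'}$.

By \cite[Proposition~40]{Cri}, an automorphism of this coset graph that fixes both ends of the base edge is trivial, or is induced by inverting both generators. This gives the formula in (2), with a sign that may depend on $(g,\Lambda,e)$. The sign is the same for edges of $\Lambda$ with a common vertex. It does not change when $g$ is multiplied on the right by an element of $G_e$.

Now let $e=ab$ lie in two chunks. Let $u$ be the conjugate of a generator that fixes the tree $\varphi(gT_a)$ pointwise. For either chunk, $\varphi(gaT_b)=u^\eps\varphi(gT_b)$. By (D3), $u^2$ does not preserve $\varphi(gT_b)$, so the two signs agree. Hence $\eps$ is constant. The images of $a$ under the two maps $\sigma_{g,\Lambda}$ are conjugate in $G_{e'}$, so they are equal if $m_e$ is even.

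Finally, $\sigma_g$ induces a map between the chunk trees. It is locally bijective at each chunk. It is also locally bijective at each edge $e$. Indeed, $\varphi$ matches the pieces at $gG_e$ with the pieces at its image, and by the second paragraph it respects their partitions according to the chunk. A covering map between trees is bijective, so $\sigma_g$ is a twisted isomorphism.
\end{proof}

\section{Measure equivalence rigidity}\label{sec:rigid}

\emph{We combine the two previous sections to prove the classification and rigidity theorems.}

\subsection{Classification}

\begin{theo}\label{theo:class}
Let $G_{\Gamma_1}$ and $G_{\Gamma_2}$ be of large type, with $\Gamma_1$ $2$-connected. The following are equivalent.
\begin{enumerate}
\item The groups are measure equivalent.
\item The graph $\Gamma_2$ is $2$-connected, and there is a twisted isomorphism $\Gamma_1\to\Gamma_2$.
\item The groups are isomorphic.
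\end{enumerate}
\end{theo}

\begin{proof}
Assume (1). The group $G_{\Gamma_1}$ is generated by the elements $s$ and $z_e$, which have infinite order and a connected commutation graph. So its first $\ell^2$-Betti number vanishes. By \cite{Gab} the same holds for $G_{\Gamma_2}$, which is therefore not a free product. So $\Gamma_2$ is connected. Now (2) follows from Theorem~\ref{theo:main}, Lemmas~\ref{lem:exotic} and~\ref{lem:types}, and Proposition~\ref{prop:local}.

A twisted isomorphism identifies the two trees of groups, up to exchanging the generators of some edge groups with odd label. Such an exchange is an inner automorphism of the edge group, so it does not affect the fundamental group; see also \cite{BMMN}. Hence (2) implies (3), which implies (1).
\end{proof}

\subsection{Lattices}

From now on $G=G_\Gamma$ is of large type, and $\Gamma\ne\Delta_{333}$ is $2$-connected. Let $\Sigma$ be a coupling between a countable group $H$, acting on the left, and $G$, acting on the right.

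\begin{lemma}\label{lem:rep}
There are a homomorphism $\pi:H\to\Aut(I_\Gamma)$ and a Borel map $\Phi:\Sigma\to\Aut(I_\Gamma)$ such that $\Phi(h\omega g)=\pi(h)\Phi(\omega)g$ almost everywhere.
\end{lemma}

\begin{proof}
This is the conclusion of Furman's representation theorem, in the form of \cite[Theorem~3.5]{Kid2}. It has two hypotheses. The first is that every self-coupling of $G$ maps equivariantly to $\Aut(I_\Gamma)$, which is Theorem~\ref{theo:main}. The second is that a probability measure on $\Aut(I_\Gamma)$ invariant under conjugation by $G$ is concentrated at the identity.

To check this, push such a measure forward by $\varphi\mapsto\varphi(v)$. We get an $N_v$-invariant probability measure on the vertex set. By Lemma~\ref{lem:group}(3), the only finite $N_v$-orbit is $\{v\}$. So almost every $\varphi$ fixes every vertex.
\end{proof}

\begin{lemma}\label{lem:count}
Let $H$ act on the set $G$. Let $(f_\omega)_{\omega\in\Sigma}$ be a Borel family of permutations of $G$ with $f_{h\omega g}(x)=h\cdot f_\omega(gx)$. Then the sets $\Sigma_x=\{\omega:f_\omega(1)=x\}$ have finite positive measure, the stabilizers $H_x$ are finite, and $\sum_{x\in H\backslash G}|H_x|^{-1}<\infty$.
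\end{lemma}

\begin{proof}
Each $\Sigma_x$ is a fundamental domain for $G$, so they all have the same finite positive measure $c$. They partition $\Sigma$, and $h\Sigma_x=\Sigma_{h\cdot x}$. As $H_x$ acts on $\Sigma_x$ with a fundamental domain, it is finite. A fundamental domain for $H$ has measure $\sum c/|H_x|$.
\end{proof}

\begin{theo}\label{theo:furman}
If $\Gamma$ is twistless, then $H$ maps with finite kernel onto a lattice in $\Aut(\Cay_\Gamma)$.
\end{theo}

\begin{proof}
The only chunk is $\Gamma$. By Proposition~\ref{prop:local}, for $\varphi\in\Aut(I_\Gamma)$, the permutation $\varphi_\Gamma$ of $G$ preserves the edges and the $2$-cells of $\Cay_\Gamma$. So $\varphi\mapsto\varphi_\Gamma$ is a Borel homomorphism to $\Aut(\Cay_\Gamma)$ that extends the action of $G$. Apply Lemma~\ref{lem:count} with $f_\omega=\Phi(\omega)_\Gamma$. It shows that $H$ acts on $\Cay_\Gamma$ with finite vertex stabilizers and finite covolume.
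\end{proof}

\subsection{Superrigidity}

Kida's theorem covers $\Delta_{333}$, so the next result completes the proof of Theorem~\ref{ti:super}(1). Couplings of amalgams, and the twisting of their actions, were first studied in \cite{Kid2}.

\begin{theo}\label{theo:super}
If $\Gamma$ is strongly star-rigid, then a finite-index subgroup of $H$ maps with finite kernel onto a finite-index subgroup of $G$.
\end{theo}

\begin{proof}
\emph{Step 1: reduction to twists.} Let $\varphi\in\Aut(I_\Gamma)$. In Proposition~\ref{prop:local}, the twisted automorphism $\sigma_g^{-1}\sigma_{gs}$ fixes the edges at $s$, so it is trivial. Hence $\sigma_g$ does not depend on $g$, and $\varphi\mapsto(\sigma_g,\eps)$ is a homomorphism to a finite group. Let $A$ be its kernel, which contains $G$.

Multiply $\Phi$ on the left by a constant, and conjugate $\pi$ accordingly, so that $\Phi^{-1}(A)$ has positive measure. This set is a coupling between $\pi^{-1}(A)$ and $G$. We may therefore assume that $\pi$ and $\Phi$ take values in $A$. We write $h$ for $\pi(h)$.

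For each chunk $\Lambda$, the group $A$ acts on the set $G$ by $\varphi\mapsto\varphi_\Lambda$. This action commutes with right multiplication by $G_\Lambda$. Root the chunk tree at a chunk $\Lambda_0$. Every other chunk $\Lambda$ has a parent chunk $\Lambda^-$, with which it shares an edge $e=e(\Lambda)$. Let $J$ be the set of pairs $(\Lambda,gG_{e(\Lambda)})$. The group $A$ acts on $J$ through its action on the vertices of type D.

The element $\varphi_{\Lambda^-}(g)^{-1}\varphi_\Lambda(g)$ lies in $G_e$ and preserves the standard trees of both generators. So it is central in $G_e$, and we can write
\[\varphi_\Lambda(g)=\varphi_{\Lambda^-}(g)\,z_e^{\,n_\varphi(j)},\qquad j=(\Lambda,gG_e).\]
The exponent depends only on $\varphi$ and $j$. It vanishes for $\varphi\in G$, and it satisfies
\[n_{\varphi\psi}(j)=n_\varphi(\psi j)+n_\psi(j).\]

\smallskip\noindent\emph{Step 2: the twists of $H$ form a coboundary.} Suppose that $h\in H$ fixes $j=(\Lambda,xG_e)$. Then $h_{\Lambda^-}(x)=xc$ for some $c\in G_e$. By Lemma~\ref{lem:count}, the set
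\[\Sigma_x=\{\omega:\Phi(\omega)_{\Lambda^-}(1)=x\}\]
has finite positive measure. The measure-preserving map $\omega\mapsto h\omega c^{-1}$ sends it to itself. By the cocycle identity, this map adds the constant $n_h(j)$ to the integer-valued function $\omega\mapsto n_{\Phi(\omega)}(\Lambda,G_e)$. Poincar\'e recurrence gives $n_h(j)=0$.

The cocycle thus vanishes on stabilizers. So there is a function $u:J\to\bbZ$ with $n_h(j)=u(hj)-u(j)$ for all $h\in H$ and $j\in J$.

\smallskip\noindent\emph{Step 3: regluing.} For $\Lambda\ne\Lambda_0$ and $e=e(\Lambda)$, define a permutation of $G$ by $\beta_\Lambda(g)=gz_e^{u(\Lambda,gG_e)}$. By Step 2, $h_\Lambda\beta_\Lambda=\beta_\Lambda h_{\Lambda^-}$ for all $h\in H$. Put $\gamma_{\Lambda_0}=\mathrm{id}$ and $\gamma_\Lambda=\beta_\Lambda\gamma_{\Lambda^-}$. Then $h_\Lambda\gamma_\Lambda=\gamma_\Lambda h_{\Lambda_0}$. For $x\in G$ and $w\in G_\Lambda$, put
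\[x*w=\gamma_\Lambda^{-1}(\gamma_\Lambda(x)\,w).\]

If two chunks $\Lambda,\Lambda'$ contain an edge $e$, then $\gamma_{\Lambda'}\gamma_\Lambda^{-1}$ preserves each coset of $G_e$ and commutes with right multiplication by $G_e$. So the formulas agree on edge groups. They define a right action of $G$ on the set $G$, which commutes with all the $h_{\Lambda_0}$.

The maps $\gamma_\Lambda$ identify the incidence graph of the $*$-orbits of the chunk groups and edge groups with the Bass--Serre tree. As this graph is connected, the action $*$ is transitive. The chunk groups act freely, so a point stabilizer acts freely on the Bass--Serre tree. The quotient is the incidence graph, which is a tree, so the stabilizer is trivial.

Thus $*$ is simply transitive, and the permutations commuting with it form a copy of $G$. We obtain a homomorphism $H\to G$. Its kernel is the stabilizer of any point, and its index is the number of $H$-orbits. Both are finite by Lemma~\ref{lem:count}, applied with $f_\omega=\Phi(\omega)_{\Lambda_0}$.
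\end{proof}

\section{Flexibility}\label{sec:flex}

\emph{When $\Gamma$ is not star-rigid or not $2$-connected, we construct infinitely generated groups that are measure equivalent to $G_\Gamma$. Finite generation is unaffected by finite index and finite kernels, so $G_\Gamma$ is then not superrigid.}

\subsection{Non-uniform lattices}

\begin{theo}\label{theo:lattice}
If a labeled graph $\Gamma$ is not star-rigid, then $\Aut(\Cay_\Gamma)$ contains a non-uniform lattice that is not finitely generated.
\end{theo}

\begin{proof}
Choose an automorphism $\sigma$ of $\Gamma$, of prime order $p$, that fixes the star of a vertex $s$ and moves a vertex $t$. Write $G=F*_CM$, where $F=G_{\st(s)}$, $C=G_{\lk(s)}$ and $M=G_{S\setminus s}$. Then $\sigma$ acts on $G$, fixing $F$ pointwise and preserving $M$.

In the Coxeter group, the image of $C$ is the stabilizer of a vector in the dual Tits representation, so it is separable. Hence $G$ has a finite quotient $\bar G$, with $\sigma$-invariant kernel, in which $s$, $t$ and $t^{-1}\sigma(t)$ lie outside the image $\bar C$ of $C$. The $p+1$ cosets $\bar C$ and $\sigma^j(t)\bar C$ are then distinct.

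Let $K=\bigoplus_{i\ge1}\bbZ/p$, and let $K_n$ be the sum of the first $n$ factors. Let $\mathcal V=\bigsqcup_{n\ge0}K/K_n$. An element $v\in K/K_n$ has \emph{level} $n$. It has a parent $v^+\in K/K_{n+1}$, and a well-defined $(n+1)$-st coordinate $j(v)$. The group $K$ acts faithfully on $Z=\mathcal V\times\bar G$ by
\[k\cdot(v,x)=(k+v,\sigma^{k_n}(x))\qquad\text{for $v$ of level $n$},\]
where $k_0=0$.

Let $\tau$ be the involution of $Z$ that exchanges $(v,c)$ and $(v^+,\sigma^{j(v)}(t)c)$, for all $v\in\mathcal V$ and $c\in\bar C$, and fixes all other points. It commutes with $K$, and with right multiplication by $C$. Let $M$ act on $Z$ by right multiplication, and let $F$ act by the $\tau$-conjugate of right multiplication. The two actions agree on $C$, so they define a right action of $G$.

This action is transitive. To see this, consider the graph whose vertices are the orbits of $M$ and $F$, and whose edges are the orbits of $C$. For right multiplication on $\bar G$, this graph $Y$ is finite, connected and edge-transitive, with all valences at least $2$. So it remains connected when an edge is removed. The graph for $Z$ consists of copies $Y_v$ of $Y$, in which the edge $\bar C$ of $Y_v$ and the edge $\sigma^{j(v)}(t)\bar C$ of $Y_{v^+}$ have exchanged their $F$-ends.

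We claim that the subgraph spanned by the copies at $v$ and below $v$ is connected. It is obtained from $Y$ minus the edge $\bar C$ by rerouting $p$ edges through the corresponding subgraphs for the children of $v$, if there are any. The claim follows by induction on the level, and it gives transitivity.

So $Z$ is the vertex set of a connected cover of the presentation complex. An element $k\in K$ commutes with $F$, and at level $n$ it conjugates the action of $M$ by $\sigma^{k_n}$. Each relation involves only generators of $F$ or only generators of $M$, so $k$ is a cellular automorphism of the cover.

Let $H\le\Aut(\Cay_\Gamma)$ be the group of all lifts of elements of $K$. Its vertex orbits and vertex stabilizers correspond to those of $K$ on $Z$. There are infinitely many orbits, the stabilizers are finite, and
\[\sum_{z\in K\backslash Z}\frac1{|K_z|}=\sum_{n\ge0}\frac{|\bar G|}{p^n}<\infty.\]
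So $H$ is a non-uniform lattice. It surjects onto $K$, so it is not finitely generated.
\end{proof}

Two lattices in the same group are measure equivalent, so this completes the proof of Theorem~\ref{ti:twistless}.

\subsection{Separating vertices}

The next lemma adapts an argument used for free products in \cite{Gab2} and for graph products in \cite{HH2}.

\begin{lemma}\label{lem:oe}
Let $Z\le L$ be countable groups, and let $B,B'$ be countably infinite amenable groups. Then $L*_Z(Z\times B)$ and $L*_Z(Z\times B')$ are measure equivalent.
\end{lemma}

\begin{proof}
By the Ornstein--Weiss theorem, $B$ and $B'$ have free measure-preserving actions with the same orbits on a probability space $\Omega$. Let $Z$ act trivially on $\Omega$. Coinduce to $L*_Z(Z\times B)$, and take the product with a Bernoulli shift. This gives a free action on a probability space $X$, with a $(Z\times B)$-equivariant map $p:X\to\Omega$.

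For $b'\in B'$, put $b'x=bx$, where $b\in B$ satisfies $bp(x)=b'p(x)$. This action of $B'$ commutes with $Z$ and has the same orbits as $B$. So $L*_Z(Z\times B')$ acts on $X$ with the same orbits as the first group. At each point, a reduced word acts as a reduced word of the first group. So the action is free, and the two groups are orbit equivalent.
\end{proof}

\begin{prop}\label{prop:cut}
If $G_\Gamma$ is of large type and $\Gamma$ is not $2$-connected, then $G_\Gamma$ is measure equivalent to a group that is not finitely generated.
\end{prop}

\begin{proof}
It is enough to find a finite-index subgroup of the form $L*_Z(Z\times\bbZ)$. We can then apply Lemma~\ref{lem:oe} with $B'$ infinitely generated, and the new group surjects onto $B'$. Such a subgroup clearly exists if $\Gamma$ is a vertex or an edge. If $\Gamma$ is disconnected, the subgroup of elements of even height has a free factor $\bbZ$.

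Otherwise $G=G_1*_{\langle a\rangle}G_2$, where $a$ is a separating vertex. Choose an edge $ab_i$ on each side, with label $m_i$. The elements $z_i=(ab_i)^{m_i}$ commute with $a$.

We first find a finite quotient in which neither $z_i$ is a power of $a$. Use the reflection representation of the Hecke algebra \cite{CIK} with parameter $4$. It has a basis $(\alpha_s)_{s\in S}$, on which
\[s\alpha_s=-4\alpha_s,\qquad s\alpha_t=\alpha_t+4\cos(\pi/m_{st})\,\alpha_s,\]
where $m_{st}=\infty$ for nonadjacent vertices. On the invariant plane spanned by $\alpha_a$ and $\alpha_{b_i}$, the element $z_i$ is the scalar $4^{m_i}$, while every power of $a$ has the eigenvalue $1$. Reducing modulo a prime ideal that contains neither $2$ nor any $4^{m_i}-1$ gives the quotient.

In the amalgam of the finite images of $G_1$ and $G_2$ over the image of $\langle a\rangle$, the elements $z_1$ and $z_2$ do not commute. This amalgam is residually finite. So $G$ has a finite quotient $G/G'$ in which $z_1$ and $z_2$ do not commute.

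Put $u=z_1z_2$. Let $n\ge1$ be least such that some element $t=u^na^j$ lies in $G'$. Let $\epsilon$ be the edge of the Bass--Serre tree with stabilizer $\langle a\rangle$. The edges $u^k\epsilon$ and $u^kz_1\epsilon$, for $0\le k<n$, form a fundamental domain for $t$ on its axis. Only the first of them lies in the $G'$-orbit of $\epsilon$. For the edges $u^k\epsilon$ this is the choice of $n$. For the others, it holds because $z_1$ does not lie in the abelian group $\langle u,a\rangle$ modulo $G'$.

Collapse all other orbits of edges. This exhibits $G'$ as an HNN extension over $Z=\langle a\rangle\cap G'$, with stable letter $t$. As $t$ centralizes $Z$, we have $G'=L*_Z(Z\times\langle t\rangle)$.
\end{proof}

\end{document}
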